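\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dg}{^\dagger}
\newcommand{\ad}{a\dg}
\newcommand{\Hc}{H_{\rm c}}
\newcommand{\Sp}[1]{\mathfrak S_{#1}}
\newcommand{\N}{\mathcal N}
\newcommand{\G}{\mathcal G}
\newcommand{\sP}{\mathsf P}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\detz}{{\det}_\zeta}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{Exact Spectral Determinants for Coupled Quantum Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
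\maketitle

\begin{abstract}
The eigenvalues of a Hamiltonian with finitely many coupled channels were recently characterized, away from the spectra of a retained channel and of its complement, as the zeros of a regularized Fredholm determinant. Here that criterion is extended and its determinant is evaluated. One Schatten condition on the coupling form suffices, the self-energy may be unbounded, and eigenvalues at discrete points of the excluded set are counted with multiplicity. The smallest regularization order is found for any number of channels and oscillator modes and for couplings of any subcritical power growth. For an $r$-level system coupled linearly to one mode, the infinite determinant reduces to an $r\times r$ determinant of Frobenius solutions divided by gamma functions. This function is entire, and it equals the zeta-regularized determinant of the Hamiltonian up to an elementary factor, which is computed. A similar formula holds for quadratic couplings. As consequences, the conjectured identity between the parity determinants of the quantum Rabi model and Braak's $G$-functions is proved, the entire factor relating these functions to the spectral determinant is found, and a spectral function is obtained for any number of inhomogeneous qubits.
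\end{abstract}

\section{Introduction}

The spectrum of a system with finitely many internal states can be studied by keeping one channel and eliminating the others as a block. Asadi Cordshooli~\cite{AC} developed this reduction into a general criterion. Let $H_1$ be the retained channel, $\Hc$ the complementary block and $W$ their coupling. Under four operator conditions, the eigenvalues outside $\sigma(H_1)\cup\sigma(\Hc)$ are the zeros, with multiplicity, of ${\det}_m[I-K(E)]$, where $K=(H_1-E)^{-1}W(\Hc-E)^{-1}W\dg$. The criterion omits the channel spectra and requires a bounded self-energy. The order $m$ is proved optimal for two channels with displacement or squeezing couplings and for linear couplings to one mode. Apart from finite-rank and diagonal kernels, the determinant is not evaluated. Even for the quantum Rabi model its value is only conjectured, on numerical evidence~\cite[Sec.~7.2]{AC}.

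Explicit spectral functions have come from a different direction. Braak constructed $G$-functions for the symmetric and asymmetric Rabi models in Bargmann space~\cite{Braak2011}, and related functions are known for Dicke models~\cite{BraakDicke,HDC} and for the two-photon model~\cite{Braak2023}. Maciejewski, Przybylska and Stachowiak formulated general spectral conditions for systems described by differential equations in one Bargmann variable~\cite{MPS}. Kimoto, Reyes-Bustos and Wakayama proved that Braak's functions, divided by gamma factors, agree with zeta-regularized determinants up to zero-free entire factors, which they left unspecified~\cite{KRW,RW}. Nakahama expressed special values of the corresponding zeta functions as power series in a small level splitting~\cite{Nak26}.

This paper extends the criterion of~\cite{AC} and joins the two approaches. Theorem~\ref{thm:global} drops the bounded self-energy and covers the discrete part of the excluded set. Theorem~\ref{thm:order} shows that the smallest order is $\lfloor N_b/(2-2\beta)\rfloor+1$ for $N_b$ modes and couplings that grow as the power $\beta<1$ of the number operator. The central results are Theorems~\ref{thm:finite} and~\ref{thm:zeta}. In the basic case $H=\ad a+B(a+\ad)+M$, with Hermitian $r\times r$ matrices $B$ and $M$, they state that
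\begin{equation}
\detz(H-E)=(2\pi)^{r/2}\,e^{-\tr B(z+B)}\,\frac{\det[h_i(z)]}{\prod_{i=1}^r\Gamma(-x_i)} .
\label{eq:intro}
\end{equation}
The rows $h_i$ are Frobenius series given by a three-term recurrence, the $x_i$ are shifted energies, and the right side does not depend on $z$. No symmetry or weak coupling is assumed, and no factor is left undetermined. At resonant parameters the right side is read as a limit. Corollary~\ref{cor:schur} expresses the Schur determinant through the same function, and Theorem~\ref{thm:rabi} proves the conjecture of~\cite{AC}.

Several ideas are taken from earlier work. Counting multiplicities at unperturbed eigenvalues with a regularized determinant is due to Howland~\cite{Howland}; see also~\cite{GLMZ}. Theorem~\ref{thm:global}(a) is a channel version of his formula. Reading a connection coefficient from large-order Taylor coefficients is the method of Darboux and of Sch\"afke and Schmidt~\cite{SS}, applied to Heun equations by Lisovyy and Naidiuk~\cite{LN}. Those formulas involve the nearest singular point. The step taken here is to pass to the determinant of a matrix Taylor coefficient, which retains all $r$ singular solutions however unequal their sizes, and which is a truncated characteristic polynomial of $H$. The outcome extends Okubo's determinant formula~\cite{Okubo} and is analogous to the Jost--Pais and Evans-function identities on the real line~\cite{GLM}. Fixing a zeta determinant by its behavior at large negative energy is standard~\cite{Voros,HL}.

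Section~\ref{sec:general} contains the general criterion and Sec.~\ref{sec:order} the regularization order. The finite determinant is derived in Sec.~\ref{sec:onemode} and normalized in Sec.~\ref{sec:zeta}. Quadratic couplings are treated in Sec.~\ref{sec:quad}, and the models in Sec.~\ref{sec:models}.

\section{Coupled channels and the global criterion}
\label{sec:general}

This section weakens the hypotheses of the criterion and extends it to the discrete channel spectra.

\subsection{Setting}
Let $H'=H_1\oplus\Hc$ be self-adjoint and bounded below. Fix $E_0<\inf\sigma(H')$ and put $A=A_1\oplus A_{\rm c}=H'-E_0$. The coupling $W$ is a sesquilinear form on $\dom A_1^{1/2}\times\dom A_{\rm c}^{1/2}$, subject to one condition.
\begin{itemize}
\item[(S)] For some integer $m\ge1$, $Z=A_1^{-1/2}WA_{\rm c}^{-1/2}$ lies in the Schatten class $\Sp{2m}$.
\end{itemize}
The condition does not depend on $E_0$. Since $Z$ is compact, the coupling has form bound zero, and the form sum $H$ is self-adjoint and bounded below. We take $E_0<\inf\sigma(H)$ as well. On $\mathcal D=\mathbb C\setminus\sigma(H')$ define
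\begin{equation}
T(E)=T_1\oplus T_{\rm c}=A(H'-E)^{-1},\qquad K(E)=T_1ZT_{\rm c}Z\dg\in\Sp m,\qquad \Phi(E)=\sum_{j=1}^{m-1}\frac{K(E)^j}{j}.
\end{equation}
Then ${\det}_m(I-K)=\det[(I-K)e^{\Phi}]$. This determinant is continuous and analytic on $\Sp m$ and depends only on the nonzero eigenvalues of $K$~\cite{Simon}.

The conditions of~\cite{AC} are: (C1) self-adjoint channels bounded below; (C2) a symmetric coupling with relative operator bound below one; (C3) a bounded self-energy $\Sigma(E)=W(\Hc-E)^{-1}W\dg$; and (C4) $(H_1-E)^{-1}\Sigma(E)\in\Sp m$, with locally bounded norm.

\begin{proposition}
\label{prop:compare}
Conditions {\rm (C1)--(C4)} imply {\rm (S)} with the same $m$, and the kernel in {\rm (C4)} has the same regularized determinant as $K(E)$.
\end{proposition}
\begin{proof}
By the Kato--Rellich theorem, $\Hc$ and the operator sum $H$ are self-adjoint and bounded below. For $\phi\in\dom H_1$ we have $\|A_{\rm c}^{-1/2}W\dg\phi\|^2=\langle\phi,\Sigma(E_0)\phi\rangle$. Hence $A_{\rm c}^{-1/2}W\dg$ extends to a bounded operator $F$, with $Z\dg=FA_1^{-1/2}$ and $\Sigma=F\dg T_{\rm c}F$.

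With $U=T_1ZT_{\rm c}F$, the kernel in (C4) is $A_1^{-1/2}U$, while $K=UA_1^{-1/2}$. These products have the same nonzero eigenvalues, with multiplicity. At $E_0$ the second is $ZZ\dg$. It is self-adjoint with compact square, hence compact, and Weyl's eigenvalue inequality for the first product gives $ZZ\dg\in\Sp m$. The form sum extends the self-adjoint operator sum, so the two coincide.
\end{proof}

\subsection{The criterion}

\begin{theorem}
\label{thm:global}
Assume {\rm (S)}.

{\rm (a)} Let $E_*\notin\sigma_{\rm ess}(H')$, $d=\dim\ker(H-E_*)$ and $d'=\dim\ker(H'-E_*)$. The principal part of $\Phi$ at $E_*$ has finite rank; let $\theta_*(E)$ be its trace. Then $E_*\in\sigma(H)$ exactly when $d>0$, and
\begin{equation}
{\det}_m[I-K(E)]=(E-E_*)^{d-d'}e^{\theta_*(E)}f(E)
\label{eq:local}
\end{equation}
with $f$ analytic and nonzero at $E_*$.

{\rm (b)} Suppose also that $A^{-1}\in\Sp k$ for an integer $k$. Let $\mathcal T$ denote the Taylor polynomial of degree $k-1$ at $E_0$. Then $\Phi-\mathcal T\Phi$ is trace class, and with $\Theta=\tr(\Phi-\mathcal T\Phi)+\mathcal T\log{\det}_m(I-K)$,
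\begin{equation}
{\det}_k\bigl[I-(E-E_0)A^{-1}\bigr]\,{\det}_m[I-K(E)]\,e^{-\Theta(E)}={\det}_k\bigl[I-(E-E_0)(H-E_0)^{-1}\bigr].
\label{eq:global}
\end{equation}
The left side therefore extends to an entire function whose zeros are all the eigenvalues of $H$, with multiplicity.
\end{theorem}

For $E_*\in\mathcal D$ we have $d'=0$ and $\theta_*=0$, and (a) reduces to the criterion and the multiplicity theorem of~\cite{AC}.

\begin{proof}
\emph{Step 1: a linear pencil.} Put
\[
\mathcal Z=\begin{pmatrix}0&Z\\ Z\dg&0\end{pmatrix},\qquad L(E)=I+\mathcal Z-(E-E_0)A^{-1},\qquad X(E)=T(E)\mathcal Z .
\]
The form of $H-E$ is $\langle A^{1/2}\psi,L(E)A^{1/2}\psi\rangle$. Thus $\ker L(E)=A^{1/2}\ker(H-E)$, and $E\notin\sigma(H)$ if $L(E)$ is invertible. Moreover $TL=I+X$. For $Z$ of finite rank, Schur's formula gives $\det(I+X)=\det(I-K)$, odd powers of $X$ are traceless, and $\tr X^{2j}=2\tr K^j$. By continuity,
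\[
{\det}_m(I-K)={\det}_{2m}(I+X).
\]

\emph{Step 2: separation of the pole.} Let $P_*$ project onto $\ker(H'-E_*)$. Put $F=P_*/(E_*-E)$ and $\widetilde T=A(H'+P_*-E)^{-1}$. Then $\widetilde T$ is analytic and invertible near $E_*$, and $T=(I+F)\widetilde T$. Hence
\[
I+X=(I+F)(I+Y),\qquad I+Y=\widetilde TL,\qquad Y=\widetilde T\mathcal Z-\frac{P_*}{E_*+1-E},
\]
with $Y$ analytic in $\Sp{2m}$. In particular $L(E_*)$ is invertible when $d=0$. With $\pi(X)=\sum_{j=1}^{2m-1}(-X)^j/j$,
\[
{\det}_{2m}(I+X)=\det(I+F)\,{\det}_{2m}(I+Y)\,e^{\tr[\pi(X)-\pi(Y)]}.
\]
This is immediate for $Y$ of finite rank. It extends by continuity, because every term of $\pi(X)-\pi(Y)$ contains the finite-rank factor $F$.

The first factor has a pole of order $d'$. The exponent is meromorphic, and its principal part is the trace of the principal part of $\pi(X)$. Odd powers of $X$ are off-diagonal. The two diagonal blocks of $X^{2j}$ are $K^j$ and a cyclic permutation of its factors. Every term of their principal parts contains $P_*$, so these parts have finite rank and equal traces. The principal part of the exponent is therefore $\theta_*$.

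\emph{Step 3: the order of the zero.} The order of ${\det}_{2m}(I+Y)$ at $E_*$ is the Gohberg--Sigal multiplicity of $I+Y$~\cite[Lemma~3.2]{Frank}, and hence that of $L$~\cite{GS}. If $d>0$, then $E_*$ is real and $L(E_*)$ is self-adjoint. As in~\cite{AC}, a sign excludes Jordan chains: $L(E_*)\phi_0=0$ and $L(E_*)\phi_1=A^{-1}\phi_0$ imply $\langle\phi_0,A^{-1}\phi_0\rangle=0$. The multiplicity is thus $d$, which proves (a).

\emph{Step 4: the global identity.} With $\epsilon=E-E_0$, insert
\[
T=\sum_{l=0}^{k-1}\epsilon^lA^{-l}+\epsilon^kA^{-k}T
\]
into $K^j$. The terms of degree below $k$ form $\mathcal TK^j$. Each of the finitely many other terms contains at least $k$ factors $A_1^{-1}$ or $A_{\rm c}^{-1}$, so it is trace class.

In finite dimensions,
\[
\log\det(H-E)-\log\det(H'-E)=\log{\det}_m(I-K)-\tr\Phi
\]
near $E_0$, and applying $1-\mathcal T$ gives \eqref{eq:global}. Hence \eqref{eq:global} holds when $\mathcal Z$ is replaced by its compression $\mathcal Z_N$ to the finite-dimensional spectral subspace $\{A\le N\}$. As $N\to\infty$, $\mathcal Z_N\to\mathcal Z$ in $\Sp{2m}$. The kernels then converge in $\Sp m$, the remainder terms above converge in $\Sp1$, and $A^{-1/2}(I+\mathcal Z_N)^{-1}A^{-1/2}\to(H-E_0)^{-1}$ in $\Sp k$. The convergence is locally uniform on $\mathcal D$, so \eqref{eq:global} passes to the limit.
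\end{proof}

\section{Regularization order}
\label{sec:order}

This section finds the exact Schatten threshold for oscillator channels. Each block acts on finitely many copies of the Fock space of $N_b$ modes, with number operator $\N$. We write $J=(\N+1)^{-1/2}$, and $P_N$ for the projection onto $\N<N$.

\begin{theorem}
\label{thm:order}
Let $H_1$ and $\Hc$ have form domain $\dom\N^{1/2}$. Suppose that, for some $0\le\beta<1$,
\begin{equation}
J^\beta WJ^\beta\ \text{is bounded},\qquad \limsup_{N\to\infty}\frac{\|P_NWP_N\|_{\Sp2}^2}{N^{N_b+2\beta}}>0 .
\label{eq:growth}
\end{equation}
Then $Z\in\Sp p$ if and only if $p>N_b/(1-\beta)$. The smallest order in {\rm (S)} is
\begin{equation}
m=\Bigl\lfloor\frac{N_b}{2(1-\beta)}\Bigr\rfloor+1 ,
\end{equation}
and {\rm (C1)--(C4)} cannot hold with a smaller one.
\end{theorem}

\begin{proof}
By the closed graph theorem, $A^{1/2}J$ is bounded with bounded inverse. Hence $Z$ and $Z_0=JWJ$ lie in the same Schatten classes. The singular values of $J$ satisfy $s_n(J)\asymp n^{-1/(2N_b)}$. Writing $Z_0=J^{1-\beta}(J^\beta WJ^\beta)J^{1-\beta}$, H\"older's inequality gives $Z_0\in\Sp p$ for $p>p_0=N_b/(1-\beta)$.

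Suppose that $Z_0\in\Sp{p_0}$, so that $s_n(Z_0)=o(n^{-1/p_0})$. The operator $W_N=P_NWP_N$ has rank $O(N^{N_b})$, and
\[
s_n(W_N)\le\min\{CN^\beta,\ Ns_n(Z_0)\}.
\]
Fix $\epsilon>0$. Use the first bound for $n\le\epsilon N^{N_b}$ and the second, which is then $o(N^\beta)$, for larger $n$. This gives
\[
\|W_N\|_{\Sp2}^2\le\bigl(C^2\epsilon+o(1)\bigr)N^{N_b+2\beta}.
\]
Since $\epsilon$ is arbitrary, \eqref{eq:growth} is contradicted. The last assertion follows from Proposition~\ref{prop:compare}.
\end{proof}

\emph{Linear couplings.} Let $W=\sum_k(B_k\ad_k+C_ka_k)+W_0$, with constant matrices and some $B_k$ or $C_k$ nonzero. The truncated terms are mutually orthogonal in $\Sp2$, and $\|P_Na_kP_N\|_{\Sp2}^2\asymp N^{N_b+1}$. Thus \eqref{eq:growth} holds with $\beta=1/2$, and $m=N_b+1$ is optimal for every $N_b$.

\emph{Bounded couplings.} Let $W$ be bounded, with one entry a nonzero multiple of a unitary $U$ satisfying $U\dg(\N+1)U\le C(\N+1)$. Displacements and squeezings are of this type. Markov's inequality gives $\|P_NU\phi\|^2\ge1/2$ for each Fock state $\phi$ with $\N+1\le N/(2C)$. Thus \eqref{eq:growth} holds with $\beta=0$, and $m=\lfloor N_b/2\rfloor+1$ is optimal for any number of channels.

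\emph{Faster growth.} For $H_1=\Hc=\N$ and $W=(\N+1)^\beta$ with $1/2<\beta<1$, the self-energy is unbounded. Condition (C3) fails, while Theorems~\ref{thm:global} and~\ref{thm:order} apply.

\section{One-mode channels}
\label{sec:onemode}

This section reduces the infinite determinant to an $r\times r$ determinant.

\subsection{Setting}
The Hamiltonian is
\begin{equation}
H=\Omega\,\ad a+B\ad+B\dg a+M,\qquad \Omega=\diag(\omega_1,\dots,\omega_r)>0,\quad M=M\dg,
\label{eq:H}
\end{equation}
with an arbitrary $r\times r$ matrix $B$. In the Bargmann representation $\ad=z$, $a=\partial_z$,
\begin{equation}
\Omega^{-1}(H-E)=(z+c)\partial_z+bz+q,\qquad b=\Omega^{-1}B,\quad c=\Omega^{-1}B\dg,\quad q=\Omega^{-1}(M-E).
\label{eq:bcq}
\end{equation}
We allow $b,c,q$ to be arbitrary complex matrices. Let $d_N$ be the determinant of the operator truncated to the monomials $1,z,\dots,z^{N-1}$, which are multiples of the first $N$ Fock states. Define
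\begin{equation}
\G(b,c,q)=e^{-\tr bc}\lim_{N\to\infty}\frac{d_N}{\Gamma(N)^r\,N^{\tr(q-bc)}} .
\label{eq:G}
\end{equation}
This expression is invariant under a simultaneous similarity of $b,c,q$.

\subsection{Frobenius solutions}
To cover quadratic couplings as well, consider the system
\begin{equation}
\sP(z)\psi'+\sQ(z)\psi=0,\qquad \sP=\diag(p_1,\dots,p_r),\qquad \deg\sP\le2,\quad\deg\sQ\le1,
\label{eq:ode}
\end{equation}
and let $d_N$ be the truncated determinant of $\sP\partial_z+\sQ$. Each $p_i$ is assumed to have exactly one zero $z_i$ in a disc $|z|\le\rho$. This zero is simple and interior, and $p_i=p_j$ whenever $z_i=z_j$. Put $x_i=-\sQ_{ii}(z_i)/p_i'(z_i)$. The nonresonance condition is the following.
\begin{itemize}
\item[(N)] No $x_i$ is an integer. If $z_i=z_j$ and $i\ne j$, then $\sQ_{ij}(z_i)=0$ and $x_i-x_j\notin\mathbb Z\setminus\{0\}$.
\end{itemize}

Let $\mathsf A$ be the residue of $-\sP^{-1}\sQ$ at $z_i$. Its range is spanned by the coordinate vectors $e_j$ with $z_j=z_i$, and $\mathsf Ae_j=x_je_j$ for these $j$. Thus $\mathsf A$ is diagonalizable, its other eigenvalues vanish, and no two eigenvalues differ by a nonzero integer. By the Frobenius theorem~\cite[Ch.~4]{CL}, there is a fundamental matrix $F(z)(z-z_i)^{\mathsf A}$ with $F$ analytic at $z_i$ and $F(z_i)=I$.

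Let $\ell_i$ be the left eigenvector of $\mathsf A$ with eigenvalue $x_i$ and $\ell_ie_j=\delta_{ij}$ for $z_j=z_i$. The row $y=(z-z_i)^{-x_i}\ell_iF^{-1}$ solves the adjoint system $y'=y\,\sP^{-1}\sQ$. Put
\begin{equation}
h_i(z)=p_i'(z_i)\,(z-z_i)\,\ell_iF(z)^{-1}\sP(z)^{-1}.
\label{eq:h}
\end{equation}
Then $h_i$ is the unique row, analytic at $z_i$ with $h_i(z_i)=e_i^{\mathsf T}$, for which $u=(z-z_i)^{-x_i-1}h_i$ solves $(u\sP)'=u\sQ$. We write $[h_i(z)]$ for the matrix with these rows.

\begin{lemma}
\label{lem:darboux}
Assume {\rm (N)} and $z_i\ne0$ for all $i$. Choose $z_*$ with $|z_*|<\min|z_i|$ such that distinct points $z_i$ lie on distinct rays from $z_*$. Slit the disc along the parts of these rays beyond the $z_i$, and continue all functions in the slit disc. Let $\Psi=\sum_nC_nz^n$ be the fundamental matrix of \eqref{eq:ode} with $C_0=I$, and let $\eta$ be the matrix with rows
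\[
\eta_i=\frac{h_i(0)\,\sP(0)}{-z_i\,p_i'(z_i)} .
\]
With $\mathsf D_N=\diag\bigl(z_i^{-N}N^{-x_i-1}/\Gamma(-x_i)\bigr)$, as $N\to\infty$,
\begin{align}
C_N&=\bigl[I+O(N^{-1})\bigr]\mathsf D_N\,\eta+O(\rho^{-N}),\label{eq:CN}\\
d_N&=(-1)^{rN}(N!)^r\,[\det\sP(0)]^N\det\mathsf D_N\,\bigl[\det\eta+o(1)\bigr].\label{eq:dN}
\end{align}
\end{lemma}

\begin{proof}
\emph{Step 1: singular parts.} The matrix $F$ attached to $z_i$ is analytic across the whole slit from $z_i$, because that slit meets no other singular point. We have
\[
\Psi(z)=F(z)\,(1-z/z_i)^{\mathsf A}F(0)^{-1}.
\]
By \eqref{eq:h}, $\eta_j=\ell_jF(0)^{-1}$ when $z_j=z_i$. Up to a term analytic across this slit, $\Psi$ therefore equals
\[
\sum_{j:\,z_j=z_i}(1-z/z_j)^{x_j}F(z)e_j\,\eta_j .
\]

\emph{Step 2: Cauchy's formula.} In $C_N=(2\pi i)^{-1}\oint\Psi z^{-N-1}dz$, expand the contour to the circle $|z|=\rho$ with one loop around each slit. The circle contributes $O(\rho^{-N})$, and the analytic terms contribute nothing to the loops. Thus $C_N=\sum_jv_j(N)\eta_j+O(\rho^{-N})$, where
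\[
v_j(N)=\frac1{2\pi i}\int_{\rm loop}(1-z/z_j)^{x_j}F(z)e_j\,\frac{dz}{z^{N+1}}
=\frac{z_j^{-N}N^{-x_j-1}}{\Gamma(-x_j)}\bigl[e_j+O(N^{-1})\bigr].
\]
The last equality is Watson's lemma for loop integrals~\cite[Ch.~4]{Olver} in the variable $\log(z/z_j)$. It applies because $\operatorname{Re}[\bar z_j(z_j-z_*)]>0$, so that $|z|$ increases at a positive rate along the slit. This proves \eqref{eq:CN}.

Since $\rho^{-N}\mathsf D_N^{-1}\to0$, we can rewrite \eqref{eq:CN} as $C_N=[I+O(N^{-1})]\,\mathsf D_N\,[\eta+o(1)]$. Hence $\det C_N=\det\mathsf D_N\,[\det\eta+o(1)]$.

\emph{Step 3: the truncated determinant.} In the monomial basis the truncated operator is block tridiagonal, with superdiagonal blocks $n\sP(0)$, $1\le n<N$. Multiply it on the right by the identity matrix with its first block column replaced by $(C_0,\dots,C_{N-1})$. This does not change the determinant. By the recurrence for $C_n$, the first block column becomes $(0,\dots,0,-N\sP(0)C_N)$. Moving that column to the end produces a block triangular matrix and a sign $(-1)^{r(N-1)}$. Therefore
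\begin{equation}
d_N=(-1)^{rN}(N!)^r\,[\det\sP(0)]^N\det C_N ,
\label{eq:tridiag}
\end{equation}
and \eqref{eq:dN} follows.
\end{proof}

\subsection{The finite determinant}
Suppose that $c=\diag(\lambda_1,\dots,\lambda_r)$ after a similarity. For \eqref{eq:bcq} we then have
\[
z_i=-\lambda_i,\qquad x_i=(\lambda_ib-q)_{ii}.
\]
Substituting $h_i=\sum_nu_n(z+\lambda_i)^n$ into $(u\sP)'=u\sQ$ gives
\begin{equation}
(n-x_i)\,u_{n+1}(c-\lambda_i)+u_n(n-x_i+\lambda_ib-q)=u_{n-1}b,\qquad u_0=e_i^{\mathsf T},\quad u_{-1}=0 .
\label{eq:rec}
\end{equation}
Component $j$ of \eqref{eq:rec} determines $(u_{n+1})_j$ if $\lambda_j\ne\lambda_i$, and it determines $(u_n)_j$ for $n\ge1$ if $\lambda_j=\lambda_i$.

Call $z$ \emph{admissible} if it differs from all the $z_i$ and no segment from $z$ to a point $z_i$ contains a different singular point. The value $h_i(z)$ is obtained by continuation along that segment. When the $\lambda_i$ are real, every nonreal $z$ is admissible.

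\begin{theorem}
\label{thm:finite}
The limit \eqref{eq:G} exists locally uniformly and is an entire function of $(b,c,q)$. If $c$ is diagonal and {\rm (N)} holds, then for every admissible $z$
\begin{equation}
\G(b,c,q)=e^{-\tr b(z+c)}\,\frac{\det[h_i(z)]}{\prod_{i=1}^r\Gamma(-x_i)} .
\label{eq:finite}
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1: existence.} The operator $Y=J(b\ad+ca+q-1)J$ has singular values $O(n^{-1/2})$, so it lies in $\Sp3$. With $Y_N=P_NYP_N$,
\[
d_N=(N!)^r\,{\det}_3(I+Y_N)\exp\bigl(\tr Y_N-\tfrac12\tr Y_N^2\bigr).
\]
The traces are
\[
\tr Y_N=\tr(q-1)\sum_{n=1}^N\frac1n,\qquad
\tfrac12\tr Y_N^2=\tfrac12\tr\bigl[(q-1)^2\bigr]\sum_{n=1}^N\frac1{n^2}+\tr(bc)\sum_{n=2}^N\frac1n .
\]
Since $Y_N\to Y$ in $\Sp3$ locally uniformly in the parameters, we obtain the entire function
\begin{equation}
\G={\det}_3(I+Y)\exp\Bigl(\gamma\tr(q-bc-1)-\frac{\pi^2}{12}\tr\bigl[(q-1)^2\bigr]\Bigr),
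\label{eq:det3}
\end{equation}
where $\gamma$ is Euler's constant.

\emph{Step 2: the origin as base point.} Suppose that $0$ is admissible. Apply Lemma~\ref{lem:darboux} with $z_*=0$ and $\rho>\max|\lambda_i|$. Here $\sP(0)=c$, $\det\eta=\det[h_i(0)]$ and $\sum_ix_i=\tr(bc-q)$. Equation \eqref{eq:dN} becomes
\[
d_N=\Gamma(N)^rN^{\tr(q-bc)}\,\frac{\det[h_i(0)]+o(1)}{\prod_i\Gamma(-x_i)},
\]
which is \eqref{eq:finite} at $z=0$.

\emph{Step 3: any base point.} Let $w$ be admissible. Translating $z$ by $w$ replaces $(b,c,q)$ by $(b,c+w,q+wb)$ and preserves (N) and the $x_i$. By Step 2, $\G(b,c+w,q+wb)$ equals the right side of \eqref{eq:finite} at $z=w$.

The adjoint solutions $(z+\lambda_i)^{-x_i-1}h_i\,(z+c)$ have determinant $\prod_i(z+\lambda_i)^{-x_i}\det[h_i]$, and
\[
\tr(\sP^{-1}\sQ)=\tr b-\sum_i\frac{x_i}{z+\lambda_i}.
\]
By Liouville's formula, the right side of \eqref{eq:finite} is locally constant on the nonempty open set of admissible points. The entire function $w\mapsto\G(b,c+w,q+wb)$ is therefore constant, and it equals $\G(b,c,q)$.
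\end{proof}

\begin{remark}[Degenerate parameters]
If $c$ has simple eigenvalues, (N) says only that the $x_i$ are not integers. Such triples are dense and $\G$ is entire, so \eqref{eq:finite} determines $\G$ at all other triples as a limit. This covers exceptional energies, resonant exponents and nondiagonalizable $c$.
\end{remark}

\begin{remark}[Relation to Okubo's formula]
For $b=0$ the truncated operator is block triangular, and $\G=1/\prod_j\Gamma(q_j)$ with $q_j$ the eigenvalues of $q$. Then \eqref{eq:finite} gives $\det[h_i]=\prod_i\Gamma(q_{ii})/\prod_j\Gamma(q_j)$, which is Okubo's determinant formula~\cite{Okubo}.
\end{remark}

\subsection{The Schur determinant}
Retain channel $1$ of \eqref{eq:H}. Let $\G_s(E)$ be the value of $\G$ when the entries $(1,j)$, $j\ge2$, of $b$, $c$ and $q$ are multiplied by $s$. This multiplies $W$ by $s$ and leaves $W\dg$ unchanged.

\begin{corollary}
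\label{cor:schur}
For $E\in\mathcal D$,
\begin{equation}
{\det}_2[I-K(E)]=\frac{\G_1(E)}{\G_0(E)}\exp\Bigl(-\partial_s\log\G_s(E)\big|_{s=0}\Bigr).
\end{equation}
If $W$ contains neither $a$ nor $\ad$, then $\det[I-K(E)]=\G_1(E)/\G_0(E)$.
\end{corollary}
\begin{proof}
The operator $\Xi=\Xi_1\oplus\Xi_{\rm c}=J(H'-E)J$ is invertible, and $\Xi-\Omega$ is compact. In particular $\G_0\ne0$ by \eqref{eq:det3}. The kernel $K$ is similar, through $A_1^{1/2}J$, to $\Xi_1^{-1}Z_0\Xi_{\rm c}^{-1}Z_0\dg$ with $Z_0=JWJ\in\Sp4$. Compressing $\Xi-\Omega$ and $Z_0$ by $P_N$ gives kernels $K_N$ that converge to this operator in $\Sp2$.

By Schur's formula, the ratio of the truncated determinants at $s$ and at $0$ is $\det(I-sK_N)$. The trace of $bc$ is affine in $s$; let $\nu$ be its slope. Then \eqref{eq:G} gives, locally uniformly in $s$,
\[
\frac{\G_s}{\G_0}=\lim_{N\to\infty}{\det}_2(I-sK_N)\,e^{-s\theta_N},\qquad\theta_N=\tr K_N+\nu-\nu\log N .
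\]
Differentiation at $s=0$ shows that $\theta_N\to-\partial_s\log\G_s|_{s=0}$, and $s=1$ gives the first formula. If $W$ is constant, then $\nu=0$, $Z_0\in\Sp2$, and the kernels converge in $\Sp1$.
\end{proof}

\section{Zeta normalization}
\label{sec:zeta}

This section identifies $\G$ with an invariant of the spectrum. For $E$ large and negative set
\[
\detz(H-E)=\exp\bigl[-\partial_s\tr(H-E)^{-s}\big|_{s=0}\bigr],
\]
with the trace continued analytically in $s$, and continue the result in $E$. For a single ladder the Hurwitz zeta function gives
\begin{equation}
\detz\bigl[\omega(\ad a-x)\bigr]=\frac{\sqrt{2\pi}\,\omega^{x+1/2}}{\Gamma(-x)} .
\label{eq:lerch}
\end{equation}
In the next two lemmas all operators are self-adjoint and bounded below, with the one-mode form domain $\dom\N^{1/2}$.

\begin{lemma}
\label{lem:trunc}
For $E<\inf\sigma(H)$, $R_N=[P_N(H-E)P_N]^{-1}P_N$ converges to $(H-E)^{-1}$ in $\Sp2$. Moreover
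\[
\partial_E^2\log\det[P_N(H-E)P_N]\to-\tr(H-E)^{-2},
\]
and these derivatives are locally bounded, uniformly in $N$.
\end{lemma}
\begin{proof}
The operator $\Xi=J(H-E)J$ is bounded and strictly positive. Hence the self-adjoint operators $(P_N\Xi P_N)^{-1}P_N$ are uniformly bounded and converge strongly to $\Xi^{-1}$. Multiplying on both sides by $J\in\Sp4$ gives convergence in $\Sp2$. The second derivative is $-\tr R_N^2$, which is monotone in $E$.
\end{proof}

\begin{lemma}
\label{lem:zeta}
Let the spectrum of $H^0$ consist of finitely many ladders. Suppose that, for large $t$,
\[
f''(t)=\tr(H^0+t)^{-2}-\tr(H+t)^{-2},\qquad f(t)=-\alpha\log t+O(t^{-1/2}).
\]
Then $\tr(H+t)^{-s}$ is regular at $s=0$, and $\detz(H+t)=e^{f(t)}\detz(H^0+t)$. The function $\detz(H-E)$ is entire, and its zeros are the eigenvalues of $H$, with multiplicity.
\end{lemma}
\begin{proof}
Write $f=-\alpha\log t+f_1$. Both $f_1$ and $f_1''$ are bounded at infinity, so $f_1'$ is bounded. For $\mu>0$ and $1<\operatorname{Re}s<2$ we have $\int_0^\infty u^{1-s}(\mu+u)^{-2}du=\Gamma(s)\Gamma(2-s)\mu^{-s}$. Summing over eigenvalues,
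\[
\tr(H+t)^{-s}-\tr(H^0+t)^{-s}=-\alpha t^{-s}-\frac{\mathcal I(s)}{\Gamma(s)\Gamma(2-s)},\qquad
\mathcal I(s)=\int_0^\infty u^{1-s}f_1''(t+u)\,du .
\]
Two integrations by parts on $[1,\infty)$ give
\[
\mathcal I(s)=\int_0^1u^{1-s}f_1''(t+u)\,du-f_1'(t+1)+(1-s)f_1(t+1)-s(1-s)\int_1^\infty\frac{f_1(t+u)}{u^{s+1}}\,du .
\]
This is analytic for $-1/2<\operatorname{Re}s<2$, and $\mathcal I(0)=f_1(t)$. The difference of the zeta functions therefore has derivative $-f(t)$ at $s=0$.

Together with \eqref{eq:lerch}, this gives $\partial_E^2\log\detz(H-E)=-\tr(H-E)^{-2}$. Hence $\detz(H-E)$ equals ${\det}_2[I-(E-E_0)(H-E_0)^{-1}]$ times the exponential of an affine function of $E$.
\end{proof}

\begin{theorem}
\label{thm:zeta}
For every Hamiltonian \eqref{eq:H} and every $E\in\mathbb C$,
\begin{equation}
\detz(H-E)=(2\pi)^{r/2}\prod_{i=1}^r\omega_i^{\frac12+\frac{E-M_{ii}}{\omega_i}}\;\exp\Bigl(\sum_{i,j}\frac{|B_{ij}|^2}{\omega_i\omega_j}\,\mu_{ij}\Bigr)\,\G(b,c,q),
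\label{eq:zeta}
\end{equation}
where
\[
\mu_{ij}=1+\frac{\omega_i\log\omega_j-\omega_j\log\omega_i}{\omega_i-\omega_j},
\]
with the limiting value $\log\omega_i$ when $\omega_i=\omega_j$. In particular $\operatorname{ord}_E\G=\dim\ker(H-E)$ at every energy, and $\detz(H-E)=(2\pi)^{r/2}\G$ when $\Omega=I$.
\end{theorem}

\begin{proof}
\emph{Step 1: expansion at $E=-t$.} Put $H^0=\Omega\,\ad a$ and
\[
U=(H^0+t)^{-1/2}(H-H^0)(H^0+t)^{-1/2},\qquad U_N=P_NUP_N .
\]
The operator $U$ is block tridiagonal with entries $O(\sqrt{n+1}/(n+t))$. Hence $\|U\|$ and $\|U\|_{\Sp3}^3$ are $O(t^{-1/2})$, and so is $\log{\det}_3(I+U)$. We have
\[
d_N=\det(I+U_N)\prod_{i}\prod_{n<N}(n+t/\omega_i).
\]
With $\alpha=\sum_iM_{ii}/\omega_i-\tr bc$, Euler's limit for the gamma function gives
\begin{equation}
\log\G=-\sum_i\log\Gamma(t/\omega_i)-\tr bc+\lim_{N\to\infty}\bigl[\tr U_N-\tfrac12\tr U_N^2-\alpha\log N\bigr]+O(t^{-1/2}).
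\label{eq:logG}
\end{equation}

\emph{Step 2: the two traces.} Put $w_{ij}=|B_{ij}|^2/(\omega_i\omega_j)$, so that $\tr bc=\sum_{i,j}w_{ij}$. The contribution of $M$ to $\tr U_N^2$ is $O(1/t)$, and
\[
\tr U_N=\sum_i\sum_{n<N}\frac{M_{ii}}{n\omega_i+t},\qquad
\tfrac12\tr U_N^2=\sum_{i,j}\sum_{n=1}^{N-1}\frac{|B_{ij}|^2\,n}{(n\omega_i+t)((n-1)\omega_j+t)}+O(1/t).
\]
Replacing $n-1$ by $n$, and the sums by integrals over $[0,N]$, costs $O(1/t)$ uniformly in $N$. Partial fractions give, as $N\to\infty$,
\[
\int_0^N\frac{\omega_i\omega_j\,n\,dn}{(n\omega_i+t)(n\omega_j+t)}=\log\frac Nt+\mu_{ij}-1+o(1).
\]
Thus \eqref{eq:logG} becomes
\[
\log\G=-\sum_i\log\Gamma(t/\omega_i)-\alpha\log t+\sum_i\frac{M_{ii}}{\omega_i}\log\omega_i-\sum_{i,j}w_{ij}\mu_{ij}+O(t^{-1/2}).
\]

\emph{Step 3: identification.} Let $e^{f(t)}$ be the right side of \eqref{eq:zeta} at $E=-t$, divided by $\detz(H^0+t)$. By Step 2 and \eqref{eq:lerch}, $f=-\alpha\log t+O(t^{-1/2})$. The normalizing factors in \eqref{eq:G} and \eqref{eq:zeta} have logarithms affine in $E$. Lemma~\ref{lem:trunc}, integrated twice, therefore gives $f''=\tr(H^0+t)^{-2}-\tr(H+t)^{-2}$. Lemma~\ref{lem:zeta} proves \eqref{eq:zeta} for large negative $E$, and both sides are entire.
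\end{proof}

\section{Quadratic channels}
\label{sec:quad}

This section evaluates the determinant for couplings of two-photon type. The discrete series of $su(1,1)$ with index $\kappa>0$ is realized on monomials by
\[
S_0=z\partial_z+\kappa,\qquad S_-=\partial_z,\qquad S_+=z^2\partial_z+2\kappa z .
\]
Let $H=S_0+\Lambda(S_++S_-)+M$, with Hermitian $r\times r$ matrices and $\|\Lambda\|<1/2$. Its form domain is $\dom\N^{1/2}$, where $\N=z\partial_z$. Choose an orthonormal basis in which $\Lambda=\diag(\lambda_i)$, and $M_{ij}=0$ whenever $i\ne j$ and $\lambda_i=\lambda_j$. Write $H=H^0+V$, where $V$ is the off-diagonal part of $M$.

The eigenvalue equation is \eqref{eq:ode} with $p_i=\lambda_iz^2+z+\lambda_i$, $\sQ=2\kappa\Lambda z+\kappa+M-E$ and $\rho=1$. Its data are
\[
\nu_i=\sqrt{1-4\lambda_i^2},\qquad z_i=-\frac{2\lambda_i}{1+\nu_i},\qquad x_i=\frac{E-M_{ii}}{\nu_i}-\kappa .
\]
A squeezing shows that $H^0$ has the ladders $\nu_i(n+\kappa)+M_{ii}$.

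\begin{theorem}
\label{thm:quad}
Assume {\rm (N)}, and continue the $h_i$ in the upper half of the unit disc. For $z$ in that half disc,
\begin{equation}
{\det}_2\bigl[I+(H^0-E)^{-1}V\bigr]=\det[h_i(z)]\prod_{i=1}^r\Bigl(\frac{1-z_i^2}{1-z_iz}\Bigr)^{x_i+2\kappa-1}.
\label{eq:quad}
\end{equation}
Multiplying either side by $\prod_i\sqrt{2\pi}\,\nu_i^{x_i+1/2}/\Gamma(-x_i)$ gives the entire function $\detz(H-E)$.
\end{theorem}

\begin{proof}
For $V=0$, direct integration gives
\[
h_i^0(z)=\Bigl(\frac{1-z_iz}{1-z_i^2}\Bigr)^{x_i+2\kappa-1}e_i^{\mathsf T}.
\]
The right side of \eqref{eq:quad} is thus $\det[h_i]/\det[h_i^0]$. By Liouville's formula it does not depend on $z$, since $V$ does not change $\tr(\sP^{-1}\sQ)$.

Suppose first that all $\lambda_i\ne0$. Apply Lemma~\ref{lem:darboux} to $H$ and to $H^0$, with a small $z_*$ on the positive imaginary axis. The slits then lie in the closed lower half plane, and the ratio $d_N/d_N^0$ of the truncated determinants tends to $\det[h_i]/\det[h_i^0]$.

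For $E<\inf\sigma(H^0)$ we also have $d_N/d_N^0=\det(I+R_N^0V)$, where $R_N^0$ is the truncated resolvent of $H^0$. Since $\tr(R_N^0V)=0$, this equals ${\det}_2(I+R_N^0V)$, which tends to the left side of \eqref{eq:quad} by Lemma~\ref{lem:trunc}. If some $\lambda_i$ vanishes, replace $\Lambda$ by $\Lambda+\epsilon$. Condition (N) persists for small $\epsilon$, and both sides are continuous at $\epsilon=0$. Analytic continuation covers the other energies.

Finally, let $f(t)$ be the logarithm of the left side at $E=-t$. Then $f(t)=O(\|(H^0+t)^{-1}\|_{\Sp2}^2)=O(1/t)$, and Lemmas~\ref{lem:trunc} and~\ref{lem:zeta} with \eqref{eq:lerch} give the last assertion.
\end{proof}

The determinant of the non-commutative harmonic oscillator, whose eigenvalue problem is equivalent to that of the two-photon model~\cite{Nak24}, is studied in~\cite{WZ}. No comparison with that work is made here, and no priority is claimed for the case $r=2$ of Theorem~\ref{thm:quad}.

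\section{Models}
\label{sec:models}

This section specializes the formulas to the oscillator models of~\cite{AC}. The mode frequency is $1$ and the couplings are nonzero. Table~\ref{tab:models} lists the data.

\begin{table}[t]
\centering
\small
\begin{tabular}{@{}llll@{}}
\toprule
Model & $r$ & $\lambda_i$ & Formula\\
\midrule
Rabi, with or without bias & $2$ & $\pm g$ & \eqref{eq:aqrm}\\
Jaynes--Cummings & $2$ & $c$ nilpotent & \eqref{eq:jc}\\
Rabi--Stark, $|\chi|<1$ & $2$ & $\pm g/\sqrt{1-\chi^2}$ & \eqref{eq:finite}, \eqref{eq:zeta}\\
Three-level emitter & $3$ & $0,\ \pm\sqrt{g_1^2+g_2^2}$ & \eqref{eq:intro}\\
Dicke, $n$ qubits & $n+1$ & $2gl/\sqrt n$, $\ l=-\frac n2,\dots,\frac n2$ & \eqref{eq:intro}\\
Array of $n$ qubits & $2^n$ & $\pm g_1\pm\dots\pm g_n$ & \eqref{eq:array}\\
Two-photon, $\kappa=\frac14,\frac34$ & $2$ & $\pm g$ & \eqref{eq:quad}\\
Two-mode, $\kappa=\frac12,1,\frac32,\dots$ & $2$ & $\pm g/2$ & \eqref{eq:quad}\\
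\bottomrule
\end{tabular}
\caption{Size $r$ of the finite determinant and eigenvalues $\lambda_i$ of the coupling matrix. In the last two rows each symmetry sector is, up to an additive constant, twice an operator of Sec.~\ref{sec:quad}, and the formula holds below the collapse coupling $|\lambda_i|=1/2$.}
\label{tab:models}
\end{table}

\subsection{Quantum Rabi model}
In this model the Frobenius rows can be written with Braak's series. Let
\[
H=\ad a+g(a+\ad)\sigma_x+\delta\sigma_z+\varepsilon\sigma_x,\qquad g>0,\qquad x=E+g^2 .
\]
In the eigenbasis of $\sigma_x$,
\[
b=c=\begin{pmatrix}g&0\\0&-g\end{pmatrix},\qquad q=\begin{pmatrix}\varepsilon-E&\delta\\ \delta&-\varepsilon-E\end{pmatrix},\qquad x_1=x-\varepsilon,\quad x_2=x+\varepsilon,
\]
and the origin is admissible. Following~\cite{Braak2011}, define $k_{-1}^\pm=0$, $k_0^\pm=1$ and
\begin{gather*}
(n+1)k_{n+1}^\pm=\Bigl[2g+\frac1{2g}\Bigl(n-x\pm\varepsilon+\frac{\delta^2}{x\pm\varepsilon-n}\Bigr)\Bigr]k_n^\pm-k_{n-1}^\pm,\\
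\mathcal R^\pm=\sum_{n\ge0}k_n^\pm g^n,\qquad \bar{\mathcal R}^\pm=\sum_{n\ge0}\frac{k_n^\pm g^n}{x\pm\varepsilon-n}.
\end{gather*}
Substitution shows that the solution analytic at $z=-g$ is
\[
\begin{pmatrix}\varphi_1\\ \varphi_2\end{pmatrix}=e^{-gz}\sum_{n\ge0}k_n^-\begin{pmatrix}\delta/(x_1-n)\\ 1\end{pmatrix}(z+g)^n .
\]

Liouville's formula gives $\det\Psi=(1+z/g)^{x_1}(1-z/g)^{x_2}$. The row $(\varphi_2,-\varphi_1)/\det\Psi$ has constant pairing with every solution, so it solves the adjoint system. Its exponent at $-g$ is $-x_1$, so it is a multiple of $(1+z/g)^{-x_1}\ell_1F^{-1}$. The first component at $z=-g$ shows that the multiple is $e^{g^2}2^{-x_2}$. Evaluation at $z=0$ gives $\eta_1$. The symmetry that reverses $z$ and $\varepsilon$ and exchanges the components gives $\eta_2$:
\begin{equation}
\eta_1=2^{x_2}e^{-g^2}\bigl(\mathcal R^-,\,-\delta\bar{\mathcal R}^-\bigr),\qquad
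\eta_2=2^{x_1}e^{-g^2}\bigl(-\delta\bar{\mathcal R}^+,\,\mathcal R^+\bigr).
\label{eq:eta}
\end{equation}
Corollary~\ref{cor:schur} and Theorems~\ref{thm:finite} and~\ref{thm:zeta} now yield
\begin{equation}
\det[I-K(E)]=e^{-4g^2}4^x\bigl(\mathcal R^+\mathcal R^--\delta^2\bar{\mathcal R}^+\bar{\mathcal R}^-\bigr),\qquad
\detz(H-E)=\frac{2\pi\det[I-K(E)]}{\Gamma(\varepsilon-x)\Gamma(-\varepsilon-x)} .
\label{eq:aqrm}
\end{equation}
The expression in parentheses is, up to sign, the $G$-function of the asymmetric model. Thus \eqref{eq:aqrm} supplies, in the present convention for $\detz$, the entire factor whose existence was proved in~\cite{KRW}.

\emph{Parity sectors.} For $\varepsilon=0$ the superscripts can be dropped, and Braak's functions are $G_p=\mathcal R-p\delta\bar{\mathcal R}$, $p=\pm1$. The parity blocks of $H$ are
\[
H_p=H^0+p\delta\Pi,\qquad H^0=\ad a+g(a+\ad),\qquad \Pi=(-1)^{\ad a}.
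\]
The parity determinants of~\cite{AC} are $D_\pm={\det}_2(I\mp X)\,e^{\mp\tau}$, where
\[
X=\delta\,(\ad a-x)^{-1}e^{2g(\ad-a)}\Pi,\qquad
\tau=\sum_{n\ge0}X_{nn}=\delta e^{-2g^2}\sum_{n\ge0}\frac{(-1)^nL_n(4g^2)}{n-x}.
\]
The series converges absolutely, since the Laguerre polynomials satisfy $L_n(4g^2)=O(n^{-1/4})$. A displacement shows that $X$ is unitarily equivalent to $\delta R\Pi$, with $R=(H^0-E)^{-1}$. The first identity below is the conjecture of~\cite{AC}, and the second determines the entire factor of~\cite{RW}.

\begin{theorem}
\label{thm:rabi}
As meromorphic functions of $E$,
\begin{equation}
D_\pm(E)=e^{-2g^2}2^x\,G_\mp(x),\qquad
\detz(H_\pm-E)=\sqrt{2\pi}\,e^{-2g^2}2^x\,\frac{G_\pm(x)}{\Gamma(-x)} .
\end{equation}
\end{theorem}

\begin{proof}
By analyticity it suffices to take a negative noninteger $x$.

\emph{Step 1: truncated determinants.} The solution $(\psi_1,\psi_2)^{\mathsf T}=\Psi(z)(1,p)^{\mathsf T}$ satisfies $\psi_2(z)=p\psi_1(-z)$, by the symmetry above and uniqueness. Hence $\psi_1$ solves $(H_p-E)\psi_1=0$ as a power series, with $\psi_1(0)=1$. The argument for \eqref{eq:tridiag} applies to the tridiagonal matrix $H_p-E$ and gives its truncated determinant,
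\[
d_N^p=(-g)^NN!\;e_1^{\mathsf T}C_N(1,p)^{\mathsf T}.
\]
The two diagonal entries of $\mathsf D_N$ have equal modulus. Hence \eqref{eq:CN} and \eqref{eq:eta} imply
\[
d_N^p=\frac{\Gamma(N)N^{-x}}{\Gamma(-x)}\bigl[2^xe^{-g^2}G_p(x)+O(N^{-1})\bigr].
\]
For $\delta=0$ the recurrence is solved by
\begin{equation}
\sum_nk_nw^n=e^{2gw}\Bigl(1-\frac w{2g}\Bigr)^x,
\label{eq:free}
\end{equation}
so that $G_p=e^{2g^2}2^{-x}$ in this case. Dividing $d_N^p$ by its value at $\delta=0$, with $R_N$ the truncated resolvent of $H^0$, we obtain
\begin{equation}
\det(I+p\delta R_N\Pi)\longrightarrow e^{-2g^2}2^xG_p(x).
\label{eq:ratio}
\end{equation}

\emph{Step 2: regularization.} The left side of \eqref{eq:ratio} is ${\det}_2(I+p\delta R_N\Pi)\,e^{p\delta t_N}$, where $t_N=\tr(R_N\Pi)$ is real and independent of $\delta$. By Lemma~\ref{lem:trunc} the first factor tends to ${\det}_2(I+pX)$. For small $\delta\ne0$ both this limit and the limit in \eqref{eq:ratio} are positive, so $t_N$ tends to a finite $t_\infty$. Consequently, for all $\delta$,
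\begin{equation}
{\det}_2(I+pX)\,e^{p\delta t_\infty}=e^{-2g^2}2^xG_p(x).
\label{eq:almost}
\end{equation}

\emph{Step 3: the trace.} Since $X$ is not trace class, the equality $\delta t_\infty=\tau$ needs proof. The $k_n$ depend on $\delta$ only through $\delta^2$, and ${\det}_2(I+pX)=1+O(\delta^2)$. Differentiating \eqref{eq:almost} at $\delta=0$ and using \eqref{eq:free},
\[
t_\infty=e^{-2g^2}2^x\sum_n\frac{k_ng^n}{n-x}\bigg|_{\delta=0}
=e^{-2g^2}2^x\int_0^1v^{-x-1}e^{2g^2v}\Bigl(1-\frac v2\Bigr)^xdv .
\]
The substitution $v=2s/(1+s)$ gives
\begin{equation}
t_\infty=e^{-2g^2}\int_0^1s^{-x-1}\,\frac{e^{4g^2s/(1+s)}}{1+s}\,ds .
\label{eq:tinf}
\end{equation}
The last fraction is the generating function $\sum_nL_n(4g^2)(-s)^n$. Termwise integration, justified by Abel's theorem, gives $\delta t_\infty=\tau$. Hence \eqref{eq:almost} is the first identity.

\emph{Step 4: the zeta determinant.} Let $f(t)=\log D_{-p}(-t)$. As $t\to\infty$ we have $\|X\|_{\Sp2}^2=O(1/t)$, and $\tau=O(1/t)$ by \eqref{eq:tinf}. Thus $f(t)=O(1/t)$. By \eqref{eq:ratio} and Lemma~\ref{lem:trunc}, $f''=\tr(H^0+t)^{-2}-\tr(H_p+t)^{-2}$. Lemma~\ref{lem:zeta} and \eqref{eq:lerch} give the second identity.
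\end{proof}

\subsection{Jaynes--Cummings and Rabi--Stark models}
These two models illustrate a nilpotent coupling and unequal frequencies. For $H=\ad a+\delta\sigma_z+g(a\sigma_++\ad\sigma_-)$, define $\alpha_\pm(E)$ by
\[
(n+\alpha_+)(n+\alpha_-)=(n+\delta-E)(n+1-\delta-E)-g^2(n+1).
\]
The truncation consists of $N-1$ doublets and two single states, so
\[
d_N=(-\delta-E)(N-1+\delta-E)\prod_{n=0}^{N-2}(n+\alpha_+)(n+\alpha_-).
\]
Equation \eqref{eq:G} and Theorem~\ref{thm:zeta} give
\begin{equation}
\detz(H-E)=\frac{2\pi\,e^{-g^2}(-\delta-E)}{\Gamma(\alpha_+)\Gamma(\alpha_-)} .
\label{eq:jc}
\end{equation}

The Rabi--Stark model has $\Omega=I+\chi\sigma_z$, $B=g\sigma_x$ and $M=\delta\sigma_z$. For $|\chi|<1$ the matrix $c$ has simple eigenvalues, and Theorems~\ref{thm:finite} and~\ref{thm:zeta} apply with
\[
x_1=x_2=\frac{E+g^2+\chi\delta}{1-\chi^2}.
\]

\subsection{Arrays of inhomogeneous qubits}
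This model has no resonances, whatever the couplings. Let
\[
H=\ad a+\sum_{i=1}^n\bigl[\delta_i\sigma_{i,z}+g_i(a+\ad)\sigma_{i,x}\bigr],\qquad g_i\ne0 .
\]
In the joint eigenbasis $s\in\{\pm1\}^n$ of the $\sigma_{i,x}$ we have $\lambda_s=\sum_ig_is_i$ and $x_s=E+\lambda_s^2$. The matrix $M$ connects only configurations that differ by one flip, and these have different $\lambda_s$. Equal values of $\lambda_s$ give equal values of $x_s$. Hence (N) holds whenever no $x_s$ is an integer. With $r=2^n$ and any nonreal $z$,
\begin{equation}
\detz(H-E)=(2\pi)^{r/2}\exp\Bigl(-r\sum_ig_i^2\Bigr)\frac{\det[h_s(z)]}{\prod_s\Gamma(-E-\lambda_s^2)} .
\label{eq:array}
\end{equation}
The singularities on the ladders are removable. The zeros give the whole spectrum with multiplicity, including exceptional eigenvalues.

\section{Conclusion}

The Schur determinant of a coupled-channel Hamiltonian exists under one Schatten condition on the coupling form. Once explicit counterterms are removed, it describes the eigenvalues on the discrete channel spectra as well as those outside them. For oscillator channels the smallest regularization order is fixed by the number of modes and the growth exponent of the coupling.

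For one mode, and for each $su(1,1)$ sector, the determinant reduces to an $r\times r$ determinant of Frobenius solutions. Its normalization against the zeta-regularized determinant is elementary. In the Rabi model this proves the conjectured formula for the parity determinants and fixes their relation to the spectral determinant. The finite reduction relies on an ordinary differential equation, and no analogue for general multimode couplings is obtained here.

\begin{thebibliography}{99}
\small
\bibitem{AC} G.~Asadi Cordshooli, Structural spectral determinants for coupled quantum systems, arXiv:2611.39379 (2026).
\bibitem{Braak2011} D.~Braak, Integrability of the Rabi model, Phys. Rev. Lett. \textbf{107}, 100401 (2011).
\bibitem{BraakDicke} D.~Braak, Solution of the Dicke model for $N=3$, J. Phys. B \textbf{46}, 224007 (2013).
\bibitem{HDC} S.~He, L.~Duan and Q.-H.~Chen, Exact solvability, non-integrability, and genuine multipartite entanglement dynamics of the Dicke model, New J. Phys. \textbf{17}, 043033 (2015).
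\bibitem{Braak2023} D.~Braak, Spectral determinant of the two-photon quantum Rabi model, arXiv:2206.02509.
\bibitem{MPS} A.~J.~Maciejewski, M.~Przybylska and T.~Stachowiak, Analytical method of spectra calculations in the Bargmann representation, arXiv:1410.8610.
\bibitem{KRW} K.~Kimoto, C.~Reyes-Bustos and M.~Wakayama, Determinant expressions of constraint polynomials and the spectrum of the asymmetric quantum Rabi model, Int. Math. Res. Not. (2021); arXiv:1712.04152.
\bibitem{RW} C.~Reyes-Bustos and M.~Wakayama, Heat kernel for the quantum Rabi model II: propagators and spectral determinants, J. Phys. A \textbf{54}, 115202 (2021); arXiv:2008.05354.
\bibitem{Nak26} R.~Nakahama, Special values of spectral zeta functions of one-, two-photon quantum Rabi models and non-commutative harmonic oscillators, arXiv:2602.01628 (2026).
\bibitem{Howland} J.~S.~Howland, On the Weinstein--Aronszajn formula, Arch. Rational Mech. Anal. \textbf{39}, 323 (1970).
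\bibitem{GLMZ} F.~Gesztesy, Y.~Latushkin, M.~Mitrea and M.~Zinchenko, Non-self-adjoint operators, infinite determinants, and some applications, arXiv:math/0511371.
\bibitem{SS} R.~Sch\"afke and D.~Schmidt, The connection problem for general linear ordinary differential equations at two regular singular points with applications in the theory of special functions, SIAM J. Math. Anal. \textbf{11}, 848 (1980).
\bibitem{LN} O.~Lisovyy and A.~Naidiuk, Perturbative connection formulas for Heun equations, arXiv:2208.01604.
\bibitem{Okubo} K.~Okubo, \emph{On the Group of Fuchsian Equations} (Tokyo Metropolitan University, 1987). The formula is recalled in S.~Konnai, arXiv:1606.07187, Theorem~1.1.
\bibitem{GLM} F.~Gesztesy, Y.~Latushkin and K.~A.~Makarov, Evans functions, Jost functions, and Fredholm determinants, arXiv:math/0511372.
\bibitem{Voros} A.~Voros, Spectral functions, special functions and the Selberg zeta function, Commun. Math. Phys. \textbf{110}, 439 (1987).
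\bibitem{HL} L.~Hartmann and M.~Lesch, Zeta and Fredholm determinants of self-adjoint operators, arXiv:2106.02444.
\bibitem{Simon} B.~Simon, \emph{Trace Ideals and Their Applications}, 2nd ed. (American Mathematical Society, 2005).
\bibitem{Frank} R.~L.~Frank, Eigenvalue bounds for Schr\"odinger operators with complex potentials. III, Trans. Amer. Math. Soc. \textbf{370}, 219 (2018); arXiv:1510.03411.
\bibitem{GS} I.~C.~Gohberg and E.~I.~Sigal, An operator generalization of the logarithmic residue theorem and the theorem of Rouch\'e, Math. USSR Sb. \textbf{13}, 603 (1971).
\bibitem{CL} E.~A.~Coddington and N.~Levinson, \emph{Theory of Ordinary Differential Equations} (McGraw-Hill, 1955).
\bibitem{Olver} F.~W.~J.~Olver, \emph{Asymptotics and Special Functions} (Academic Press, 1974).
\bibitem{Nak24} R.~Nakahama, Equivalence between non-commutative harmonic oscillators and two-photon quantum Rabi models, arXiv:2405.19814.
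\bibitem{WZ} M.~Wakayama and W.~Zudilin, Combinatorics of noncommutative harmonic oscillator determinant, arXiv:2611.07626 (2026).
\end{thebibliography}

\end{document}
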